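\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bP}{{\bf P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Hyperbolic geometry on bounded noncommutative domains}
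\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Popescu's hyperbolic metric $\delta$ from the noncommutative ball
$[B(\cH)^n]_1$ to every bounded domain of the form
$$
\bD(\cH)=\{X\in\cV(\cH):\ \|\Phi(X)\|<1\},
$$
where $\Phi$ is a finite or infinite matrix of noncommutative polynomials and
$\cV$ is norm closed and stable under direct sums and similarities. This covers
the three classes for which he raised the problem: the operator balls of
Phillips, the balls over the $J^*$-algebras of Harris, and the noncommutative
regular domains.

We show that the Harnack inequalities between two points are equivalent to one
linear operator inequality in an unknown operator on $\cH$. The resulting
formula for $\delta$ uses no Fock space and is new for $[B(\cH)^n]_1$ as well.
The metric is invariant under free automorphisms, is complete on every Harnack
part, and satisfies a Schwarz-Pick lemma. On the unit ball of a $J^*$-algebra it
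is the Kobayashi distance.

For the closed ball $[B(\cH)^n]_1^-$, we prove that $\delta$ induces the norm
topology on a Harnack part if and only if the part contains a partial isometry.
We also construct, for every $n\geq1$, a Harnack part which is neither convex
nor $\delta$-connected.
\end{abstract}

\maketitle

\section*{Introduction}

The Poincar\'e distance between two points $z,w$ of the unit disc $\DD$ is the
logarithm of the least $c\geq 1$ such that $c^{-2}u(w)\leq u(z)\leq c^2u(w)$ for
all positive harmonic functions $u$. Suciu \cite{Su} carried these Harnack
inequalities over to Hilbert space contractions. The resulting parts and
distance were studied in \cite{Fo}, \cite{SV}, \cite{AST}, \cite{KSS},
\cite{Su2}, \cite{BST}, and \cite{BS}.

Popescu \cite{Po1} defined the analogous metric $\delta$ on the Harnack parts of
the closure of
$$
[B(\cH)^n]_1:=\{(X_1,\ldots,X_n)\in B(\cH)^n:\ \|X_1X_1^*+\cdots+X_nX_n^*\|<1\}.
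$$
His main results (Theorems 2.4, 3.6, and 4.2 of \cite{Po1}) are as follows.
\begin{enumerate}
\item On the open ball,
$\delta(A,B)=\ln\max\{\|C_AC_B^{-1}\|,\|C_BC_A^{-1}\|\}$, where
$$
C_X:=\Big(\big(I-\sum X_iX_i^*\big)^{1/2}\otimes I\Big)
\Big(I-\sum X_i^*\otimes R_i\Big)^{-1}
$$
and $R_1,\ldots,R_n$ are the right creation operators on the full Fock space.
\item Free holomorphic automorphisms preserve $\delta$, and $\delta$ is the
Poincar\'e-Bergman distance when $\cH=\CC$.
\item The metric is complete on the Harnack parts whose elements have joint
spectral radius less than $1$, and it induces the norm topology on the open
ball.
\item Contractive free holomorphic functions do not increase $\delta$.
\end{enumerate}
He asked whether these results extend to the domains of Harris \cite{Ha1}, to
those of Phillips \cite{Ph}, or to the noncommutative domains of \cite{Po4}.

In later work, Popescu expressed $\delta$ through an intertwiner of minimal
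isometric dilations \cite{Po2}. He also constructed related metrics on the balls
of the joint operator radii \cite{Po3} and on regular polyballs \cite{Po5};
these use other cones of test functions and are not treated here. All of this
work rests on creation operators. Distances on more general noncommutative sets
appear in \cite{BV}, \cite{SSS}, and \cite{SSSS}, but they are not defined by
Harnack inequalities. As far as we know, the question has remained open.

The main goal of this paper is to answer it affirmatively for all three classes.
The second goal is to determine on which Harnack parts of the ball $\delta$
induces the norm topology, and to show how badly the other parts can behave.

We first fix the setting. Let $\cK_1,\cK_2,\cE_1,\cE_2$ be nonzero Hilbert
spaces with fixed orthonormal bases. An operator
$X\in B(\cH\otimes\cK_1,\cH\otimes\cK_2)$ is a matrix $[X_{ij}]$ over $B(\cH)$,
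and direct sums and similarities are taken entrywise. An operator $L$ between
Hilbert spaces and its ampliations $L\otimes I$ are denoted by the same letter.
Suppose that we are given
\begin{itemize}
\item for each Hilbert space $\cH$, a norm closed set
$\cV(\cH)\subset B(\cH\otimes\cK_1,\cH\otimes\cK_2)$, the family being stable
under finite direct sums and similarities;
\item a matrix $\Phi$ of noncommutative polynomials in the variables $X_{ij}$,
with columns and rows indexed by the bases of $\cE_1$ and $\cE_2$.
\end{itemize}
Let $\|\Phi(X)\|$ be the supremum of the norms of the finite submatrices of
$\Phi(X)$, and put
$$
\bD(\cH):=\{X\in\cV(\cH):\|\Phi(X)\|<1\},\qquad
\bD(\cH)^-:=\{X\in\cV(\cH):\|\Phi(X)\|\leq1\}.
$$
The second set is norm closed, though it need not be the closure of the first.
We call $\bD$ a {\it bounded noncommutative domain} if
$\kappa:=\sup\|X\|<\infty$, the supremum being over all $\cH$ and all
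$X\in\bD(\cH)^-$. This is assumed throughout. The main examples are these.
\begin{enumerate}
\item[(a)] The {\it Phillips ball} $\bP(\cH)$, where $\cV(\cH)$ is the whole
space and $\Phi(X)=X$. For $\cK_1=\CC^n$ and $\cK_2=\CC$, it is $[B(\cH)^n]_1$.
\item[(b)] The unit ball of $\cV(\cH)=B(\cH)\otimes_{min}E$, where
$E\subset B(\cK_1,\cK_2)$ is a closed subspace and $\Phi(X)=X$. The domains of
Harris arise when $E$ is a $J^*$-algebra.
\item[(c)] The regular domains
$\{X\in B(\cH)^n:\sum_{|\alpha|\geq1}a_\alpha X_\alpha X_\alpha^*\leq I\}$ of
\cite{Po4} and their subvarieties. Here $\alpha$ runs over words,
$a_\alpha\geq0$, $a_\alpha>0$ if $|\alpha|=1$, and $\Phi(X)$ is the row
$[a_\alpha^{1/2}X_\alpha]$.
\item[(d)] The unital completely contractive representations of any unital
operator algebra. Take one diagonal variable for each element of its unit ball,
and let $\Phi$ be the direct sum of all polynomial matrices that are contractive
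at these elements.
\end{enumerate}

A {\it free function} on $\bD$ (or $\bD^-$) assigns to each point $X$ over $\cH$
an operator matrix $F(X)$ over $B(\cH\otimes\cG)$, for a fixed Hilbert space
$\cG$, so that $F(X\oplus X')=F(X)\oplus F(X')$ and $F(LXL^{-1})=LF(X)L^{-1}$
whenever the arguments lie in the domain. The free holomorphic functions of
\cite{Po1} are examples.

For a square polynomial matrix $p$, we write $\re p\geq0$ if $\re p(X)\geq 0$
for all $\cH$ and all $X\in\bD(\cH)^-$. Given $A,B\in\bD(\cH)^-$ and $c\geq1$,
we write $A\prec_cB$ if
$$
\re p(A)\leq c^2\re p(B)\qquad\text{whenever } \re p\geq0,
$$
and $A\sim_cB$ if also $B\prec_cA$. Points with $A\sim_cB$ for some $c$ are {\it
Harnack equivalent}, written $A\sim B$, and the classes are the {\it Harnack
parts}. On each part we set
$$
\delta(A,B):=\ln\inf\{c\geq1:\ A\sim_cB\}.
$$
For $[B(\cH)^n]_1$ these are the definitions of \cite{Po1}.

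In Section 1, we characterize Harnack domination. For strict contractions
$S,T:\cH\otimes\cE_1\to\cH\otimes\cE_2$, put
$$
M_T:=\begin{bmatrix}I&T^*\\T&I\end{bmatrix}
\begin{bmatrix}I&-T^*\\-T&I\end{bmatrix}^{-1},\qquad
J:=\begin{bmatrix}I&0\\0&-I\end{bmatrix},
$$
and
$$
\mu(S,T):=\min\{t\in\RR:\ M_T+QJ\leq tM_S\ \text{ for some } Q=Q^*\in B(\cH)\}.
$$
We prove that, on $\bD(\cH)$, the relation $A\prec_cB$ holds exactly when
$\mu(\Phi(A),\Phi(B))\leq c^2$. On all of $\bD(\cH)^-$, it means that
$A\oplus B$ is moved into the closed domain by similarities of a prescribed
form.

In Section 2, we deduce the formula
$$
\delta(A,B)=\frac12\ln\max\{\mu(\Phi(A),\Phi(B)),\,\mu(\Phi(B),\Phi(A))\},
\qquad A,B\in\bD(\cH),
$$
and its version for arbitrary parts. We also prove invariance and identify
$\delta$ when $\cH=\CC$. For $n$-tuples of $d\times d$ matrices, the formula
replaces the norms in (1), which are taken on an infinite dimensional space, by
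two semidefinite programs of size $(n+1)d$.

In Section 3, we show that every Harnack part is complete and compare the
$\delta$-topology with the norm topology. On a part of $[B(\cH)^n]_1^-$, or of
any Phillips ball, the two agree if and only if the part contains a partial
isometry. Section 4 contains the Schwarz-Pick lemma for free functions between
any two bounded domains. In Section 5, we construct a Harnack part which is
neither convex nor $\delta$-connected. This appears to be new already for single
contractions.

Several ideas are borrowed. Passing from a dilation to a similarity follows the
pattern of Sarason's lemma on semi-invariant subspaces and of Paulsen's
similarity theorem (see \cite{Pa}). The unknown $Q$ plays the role of the
storage function in the Kalman-Yakubovich-Popov lemma \cite{Wi}, and of the
unknown in Ando's theorem on the numerical radius \cite{An}. Measuring distance
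by the similarities of a direct sum goes back to Agler \cite{Ag}; see also
\cite{BV}. The completeness argument is the usual one for part metrics
(\cite{Th}, \cite{SV}). The new points are Theorem \ref{char} with the resulting
extension of (1)--(4), the criterion of Theorem \ref{criterion}, and the example
of Theorem \ref{disconnected}.

It remains open how to describe the connected components of a general Harnack
part.

\section{Harnack equivalence on the closed domain $\bD(\cH)^-$}

In this section, we reduce Harnack domination to a linear operator inequality
and to a similarity condition. It will follow that $\bD(\cH)$ is a Harnack part.

For a contraction $T$, let $D_T:=(I-T^*T)^{1/2}$ and
$\widetilde T:=\left[\begin{smallmatrix}0&T^*\\T&0\end{smallmatrix}\right]$.
If $\|T\|<1$, then $M_T=(I+\widetilde T)(I-\widetilde T)^{-1}$ is positive and
invertible, and $JM_TJ=M_T^{-1}$. From
$M_T=2(I+\widetilde T)(I-\widetilde T^2)^{-1}-I$ we get, for $\xi=u\oplus v$,
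\begin{equation}\label{forms}
\ip{(M_T+J)\xi}{\xi}=2\|D_T^{-1}(u+T^*v)\|^2,\qquad
\ip{(M_T-J)\xi}{\xi}=2\|D_{T^*}^{-1}(Tu+v)\|^2 .
\end{equation}
Put $\gamma_T(u,v):=\|D_T^{-1}(u+T^*v)\|^2$. Completing the square gives, for
$t>0$,
\begin{equation}\label{var}
t^{-1}\gamma_T(u,v)=\max_y\big\{2\re(\ip yu+\ip{Ty}v)-t\|D_Ty\|^2\big\},
\end{equation}
with the maximum attained when $tD_T^2y=u+T^*v$. By \eqref{forms}, if $t>0$ and
$Q=2tZ-(t-1)I$, then the inequality
\begin{equation}\label{LMI}
M_T+QJ\leq tM_S
\end{equation}
is equivalent to
\begin{equation}\label{Z}
t^{-1}\gamma_T(u,v)+\ip{Zu}u-\ip{Zv}v\leq\gamma_S(u,v)
\qquad\text{for all } u,v.
\end{equation}

Let $b>1$. A {\it $b$-weight} is a positive invertible operator $G$ on
$\cH\oplus\cH$ such that $G(h\oplus h)=(-h)\oplus b^2h$ for all $h\in\cH$. Such
an operator has the form
\begin{equation}\label{G}
G=\begin{bmatrix}Y-I&-Y\\-Y&Y+b^2I\end{bmatrix},\qquad Y=Y^*\in B(\cH),
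\end{equation}
so that $\ip{G(x\oplus y)}{x\oplus y}=b^2\|y\|^2-\|x\|^2+\ip{Y(x-y)}{x-y}$.
Taking $x=b^2y$ shows that $Y\geq \frac{b^2}{b^2-1}I$. For operator matrices
$S,T$ over $B(\cH)$ we write
$$
[S,T]_G:=G^{1/2}(S\oplus T)G^{-1/2}.
$$
If $S,T$ are contractions, then $\|[S,T]_G\|\leq1$ if and only if
\begin{equation}\label{Y}
\|D_Sx\|^2+\ip{Y(Sx-Ty)}{Sx-Ty}\leq b^2\|D_Ty\|^2+\ip{Y(x-y)}{x-y}
\end{equation}
for all $x,y$. Moreover, the operator $V_Gh:=G^{1/2}(h\oplus h)$ satisfies
\begin{equation}\label{compress}
V_G^*V_G=(b^2-1)I,\qquad V_G^*[S,T]_GV_G=b^2T-S.
\end{equation}

\begin{lemma}\label{weight}
Let $S,T:\cH\otimes\cE_1\to\cH\otimes\cE_2$ be strict contractions, and assume
that \eqref{LMI} holds for some $t\in\RR$ and $Q=Q^*\in B(\cH)$. Then:
\begin{enumerate}
\item[(i)] $\|Q\|\leq t-1$;
\item[(ii)] if $b>\sqrt t$ and $Y:=2b^2(Q+(b^2-1)I)^{-1}$, then \eqref{G}
defines a $b$-weight $G$ with $\|[S,T]_G\|<1$. The norms of $G$ and $G^{-1}$
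have bounds depending only on $b$ and $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=u\oplus(-Su)$. By \eqref{forms}, $\ip{M_S\xi}\xi=\ip{J\xi}\xi$ and
$M_T\geq J$. Thus \eqref{LMI} gives $S^*NS\leq N$ for $N:=(t-1)I-Q$. If the
least point of the spectrum of $N$ were $-\lambda<0$, we would obtain
$N\geq-\lambda\|S\|^2I$, which is impossible since $\|S\|<1$. Hence $N\geq0$. In
the same way, the vectors $(-S^*v)\oplus v$ and the inequality $M_T\geq-J$ give
$SN'S^*\leq N'$ for $N':=(t-1)I+Q$, so $N'\geq0$. This proves (i).

By (i), we have $y_0I\leq Y\leq\frac{2b^2}{b^2-t}I$, where
$y_0:=\frac{2b^2}{b^2+t-2}>\frac{b^2}{b^2-1}$. So $G$ dominates the scalar
matrix obtained from \eqref{G} with $Y=y_0$. That matrix has positive diagonal
and determinant $y_0(b^2-1)-b^2>0$. Hence $G$ is a $b$-weight with the stated
bounds.

The operator $b^2M_S-M_T-QJ\geq(b^2-t)M_S$ is bounded below. By continuity there
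is $s>1$ such that $S':=sS$ and $T':=sT$ are strict contractions with
$M_{T'}+QJ\leq b^2M_{S'}$. Thus \eqref{Z} holds for $S',T'$, with $b^2$ in place
of $t$ and $Z=Y^{-1}$. Given $x,y$, set
$$
w:=S'x-T'y,\qquad v:=-Yw,\qquad u:=D_{S'}^2x-S'^*v .
$$
By \eqref{var},
\begin{align*}
\gamma_{S'}(u,v)&=2\re(\ip xu+\ip{S'x}v)-\|D_{S'}x\|^2,\\
b^{-2}\gamma_{T'}(u,v)&\geq2\re(\ip yu+\ip{T'y}v)-b^2\|D_{T'}y\|^2 .
\end{align*}
Substituting in \eqref{Z}, we find
\begin{align*}
b^2\|D_{T'}y\|^2-\|D_{S'}x\|^2
&\geq\big(\ip{Zu}u-2\re\ip{x-y}u\big)-\big(\ip{Zv}v+2\re\ip wv\big)\\
&\geq-\ip{Y(x-y)}{x-y}+\ip{Yw}w .
\end{align*}
This is \eqref{Y} for $S',T'$. Therefore $\|[S,T]_G\|\leq1/s$.
\end{proof}

By (i) and weak operator compactness, the minimum defining $\mu(S,T)$ is
attained, and $\mu(S,T)\geq1$. The rest of the paper depends on the next result.

\begin{theorem}\label{char}
Let $A,B\in\bD(\cH)^-$ and $c\geq1$. The following statements are equivalent:
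\begin{enumerate}
\item[(i)] $A\prec_cB$;
\item[(ii)] $\mu(r\Phi(A),r\Phi(B))\leq c^2$ for all $r\in[0,1)$;
\item[(iii)] for each $b>c$ there is a $b$-weight $G$ with
$[A,B]_G\in\bD(\cH\oplus\cH)^-$.
\end{enumerate}
If $A,B\in\bD(\cH)$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(iv)] $\mu(\Phi(A),\Phi(B))\leq c^2$;
\item[(v)] for each $b>c$ there is a $b$-weight $G$ with
$[A,B]_G\in\bD(\cH\oplus\cH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). For each polynomial matrix $p$ that fails to satisfy $\re p\geq0$,
choose a point of $\bD^-$ at which it fails. Let $W$ be the direct sum of these
points. Then $\|W\|\leq\kappa$, $\|\Phi(W)\|\leq1$, and $\re p(W)\geq0$ if and
only if $\re p\geq0$. On the operator system of all $p(W)+q(W)^*$, with $p,q$
scalar polynomials, define
$$
\theta(p(W)+q(W)^*):=c^2(p(B)+q(B)^*)-(p(A)+q(A)^*).
$$
Suppose that $p,q$ are polynomial matrices with $p(W)+q(W)^*\geq0$. Then
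$\im(p-q)$ vanishes at $W$, hence on $\bD^-$. So $p(X)+q(X)^*=\re(p+q)(X)$ for
$X=W,A,B$, and $\re(p+q)\geq0$. By (i), the right side of the definition is
positive. Applying this also to $-p,-q$ when $p(W)+q(W)^*=0$, we see that
$\theta$ is well defined and completely positive.

By the theorems of Arveson and Stinespring (see \cite{Pa}),
$\theta=L^*\rho(\cdot)L$ for some $L\in B(\cH,\cM)$ and some unital
representation $\rho$, on $\cM$, of the unital $C^*$-algebra generated by the
entries of $W$. Put $C:=[\rho(W_{ij})]$ and $Vh:=h\oplus Lh\in\cH\oplus\cM$.
Then $\|\Phi(C)\|\leq1$ and
\begin{equation}\label{dil}
V^*p(A\oplus C)V=c^2p(B)
\end{equation}
for all polynomials $p$. In particular, $V^*V=c^2I$. Let $\cN$ be the closed
span of the vectors
$$
n(p,h):=p(A\oplus C)Vh-Vp(B)h .
$$
By \eqref{dil}, $\cN\perp V\cH$. Since
$q(A\oplus C)n(p,h)=n(qp,h)-n(q,p(B)h)$, the space $\cN$ is invariant under the
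entries of $A\oplus C$. Define
$$
Z:=P_\cH P_\cN|_\cH\in B(\cH).
$$

Fix $r\in[0,1)$; when $A,B\in\bD(\cH)$ we also allow $r=1$. Put $S:=r\Phi(A)$,
$T:=r\Phi(B)$, and $U:=S\oplus r\Phi(C)$. Then $U$ maps $\cN\otimes\cE_1$ into
$\cN\otimes\cE_2$, and $UV-VT$ has range in $\cN\otimes\cE_2$. Given
$u,y\in\cH\otimes\cE_1$ and $v\in\cH\otimes\cE_2$, set
$$
\xi:=Vy+P_\cN u,\qquad x:=P_\cH\xi=y+Zu .
$$
Then $U\xi=VTy+\zeta$ with $\zeta\in\cN\otimes\cE_2$ and $P_\cH\zeta=Sx-Ty$.
Since $r\Phi(C)$ is a contraction and $\cN\perp V\cH$,
$$
\|D_Sx\|^2\leq\|\xi\|^2-\|U\xi\|^2=c^2\|D_Ty\|^2+\ip{Zu}u-\|\zeta\|^2 .
$$
Hence, by \eqref{var},
\begin{align*}
\gamma_S(u,v)&\geq2\re(\ip xu+\ip{Sx}v)-\|D_Sx\|^2\\
&\geq2\re(\ip yu+\ip{Ty}v)-c^2\|D_Ty\|^2+\ip{Zu}u
+\|\zeta\|^2+2\re\ip\zeta{P_\cN v}.
\end{align*}
The last two terms add up to at least $-\|P_\cN v\|^2=-\ip{Zv}v$. Maximizing
over $y$ gives \eqref{Z} with $t=c^2$. Thus (i) implies (ii), and it implies
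(iv) when $A,B\in\bD(\cH)$.

For any $b$-weight $G$, we have $[A,B]_G\in\cV(\cH\oplus\cH)$ and
$\Phi([A,B]_G)=[\Phi(A),\Phi(B)]_G$. So Lemma \ref{weight} shows that (iv)
implies (v), and (v) clearly implies (iii).

Assume (ii), fix $b>c$, and put $\Xi:=\Phi(A)\oplus\Phi(B)$. Lemma \ref{weight},
with $t=c^2$, gives $b$-weights $G_r$ such that $r^2\Xi^*G_r\Xi\leq G_r$, with
$G_r$ and $G_r^{-1}$ uniformly bounded. Any weak operator cluster point $G$ of
$G_r$, as $r\to1$, is a $b$-weight with $\Xi^*G\Xi\leq G$. This proves (iii).

Finally, assume (iii) and let $\re p\geq0$. By \eqref{compress},
$$
b^2\re p(B)-\re p(A)=V_G^*\,\re p([A,B]_G)\,V_G\geq0 .
$$
Letting $b\to c$ proves (i).
\end{proof}

For single contractions, inequalities like the first two below are well known
(see \cite{AST}, \cite{BST}).

\begin{corollary}\label{est}
If $A\prec_cB$, $S:=\Phi(A)$, and $T:=\Phi(B)$, then
\begin{gather}
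\|D_Sx\|\leq c\|D_Tx\|,\qquad \|(S-T)x\|\leq(c^2-1)^{1/2}\|D_Tx\|,\label{defect}\\
\|c^2B-A\|\leq\kappa(c^2-1),\qquad \|c^2T-S\|\leq c^2-1.\label{norm}
\end{gather}
If $\bD(\cH)$ is nonempty, it is a Harnack part.
\end{corollary}

\begin{proof}
Let $G$ be as in Theorem \ref{char}(iii). Take $y=x$ in \eqref{Y}, use
$Y\geq\frac{b^2}{b^2-1}I$, and let $b\to c$ to get \eqref{defect}. The
inequalities \eqref{norm} follow from \eqref{compress}, since
$\|[A,B]_G\|\leq\kappa$ and $\|[S,T]_G\|\leq1$. Any two points of $\bD(\cH)$
satisfy Theorem \ref{char}(iv) for large $c$. If $A\in\bD(\cH)$ and $A\prec_cB$,
then $D_T$ is invertible by \eqref{defect}, so $B\in\bD(\cH)$.
\end{proof}

\section{Hyperbolic metric on the Harnack parts of $\bD(\cH)^-$}

In this section, we compute $\delta$, prove its invariance, and compare it with
the Kobayashi distance.

The function $\delta$ is symmetric and satisfies the triangle inequality, and
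the infimum in its definition is attained. If $A\sim_cB$, we can apply
\eqref{norm} to both terms of $(c^2+1)(B-A)=(c^2B-A)-(c^2A-B)$, and similarly to
$\Phi(A),\Phi(B)$. This gives
\begin{equation}\label{tanh}
\|A-B\|\leq2\kappa\tanh\delta(A,B),\qquad
\|\Phi(A)-\Phi(B)\|\leq2\tanh\delta(A,B).
\end{equation}
In particular, $\delta$ is a metric on each Harnack part.

For strict contractions $S,T$ between two Hilbert spaces, put
$$
\psi_S(T):=D_{S^*}^{-1}(T-S)(I-S^*T)^{-1}D_S,\qquad
\beta(S,T):=\tanh^{-1}\|\psi_S(T)\|.
$$
By results of Harris (\cite{Ha1}, \cite{Ha2}), $\beta$ is both the
Carath\'eodory and the Kobayashi distance on the open unit ball of any
$J^*$-algebra. On the unit ball of $\CC^n$ it is the Poincar\'e-Bergman
distance. The first assertion of the next lemma is classical; we include its
proof.

\begin{lemma}\label{mobius}
For strict contractions $S,T:\cH\otimes\cE_1\to\cH\otimes\cE_2$, the operator
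$N:=M_S^{-1/2}M_TM_S^{-1/2}$ equals $M_{\psi_S(T)}$, and
$\|N\|=\|N^{-1}\|=e^{2\beta(S,T)}$. Both $\mu(S,T)$ and $\mu(T,S)$ are at most
$e^{2\beta(S,T)}$, with equality when $\cH=\CC$.
\end{lemma}

\begin{proof}
Since $JM_S^{1/2}J=M_S^{-1/2}$, we have $M_S^{-1/2}JM_S^{-1/2}=J$ and
$JNJ=N^{-1}$. Thus $(N-I)(N+I)^{-1}$ is a self-adjoint strict contraction which
anticommutes with $J$. This means that $N=M_R$ for a strict contraction $R$, and
then $\|N\|=\|N^{-1}\|=\frac{1+\|R\|}{1-\|R\|}$. By \eqref{forms},
$\ker(M_T-J)$ is the graph of $-T$. Therefore the graph of $-R$ is
$M_S^{1/2}\ker(M_T-J)$. Since
$M_S^{1/2}=(I-\widetilde S^2)^{-1/2}(I+\widetilde S)$, it consists of the
vectors $D_S^{-1}(I-S^*T)u\oplus D_{S^*}^{-1}(S-T)u$. Hence $R=\psi_S(T)$.

Taking $Q=0$ gives the upper bounds for $\mu$. If $\cH=\CC$, then $Q$ is a real
number and \eqref{LMI} reads $N+QJ\leq tI$. We may assume that
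$\lambda:=\|N\|>1$. Choose unit vectors with $(N-\lambda)\xi_k\to0$. Then
$(N-\lambda^{-1})J\xi_k\to0$, so $\ip{J\xi_k}{\xi_k}\to0$, and
$t\geq\lambda$. The same argument applies to $\mu(T,S)$.
\end{proof}

The following theorem extends Theorem 2.4 of \cite{Po1}.

\begin{theorem}\label{main}
Let $\bD$ be a bounded noncommutative domain.
\begin{enumerate}
\item[(i)] If $A,B\in\bD(\cH)$, then
$$
\delta(A,B)=\frac12\ln\max\{\mu(\Phi(A),\Phi(B)),\,\mu(\Phi(B),\Phi(A))\}.
$$
If $A,B\in\bD(\cH)^-$, then
$$
\delta(A,B)=\frac12\ln\sup_{r\in[0,1)}
\max\{\mu(r\Phi(A),r\Phi(B)),\,\mu(r\Phi(B),r\Phi(A))\},
$$
the right side being finite exactly when $A\sim B$.
\item[(ii)] If $\Psi:\bD\to\bD$ is a free function with a free inverse, then
$$
\delta(\Psi(A),\Psi(B))=\delta(A,B),\qquad A,B\in\bD(\cH).
$$
For a free automorphism of $\bD^-$, the same holds on every Harnack part.
\item[(iii)] For $A,B\in\bD(\cH)$, we have
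$\delta(A,B)\leq\beta(\Phi(A),\Phi(B))$, with equality when $\cH=\CC$. In
particular, if $\bD$ is the ball over a $J^*$-algebra $E$, then $\delta$ is the
Kobayashi distance on the open unit ball $\bD(\CC)$ of $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (i) follows from Theorem \ref{char}, and (iii) follows from (i) and Lemma
\ref{mobius}. For (ii), let $A\prec_cB$ and take $G$ as in Theorem
\ref{char}(v), or (iii) in the closed case. Both $A\oplus B$ and $[A,B]_G$ lie
in the domain of $\Psi$, so $[\Psi(A),\Psi(B)]_G=\Psi([A,B]_G)$ belongs to
$\bD^-$. Hence $\Psi(A)\prec_c\Psi(B)$. Applying this also to $\Psi^{-1}$
completes the proof.
\end{proof}

The formula involves only $\Phi(A)$ and $\Phi(B)$. So $\Phi$ maps each Harnack
part isometrically into a part of a closed Phillips ball, and passing to a
subvariety does not change distances. This parallels the norm preserving
extension of free functions from subvarieties \cite{BMV}. For regular domains,
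it gives a formula of the same shape as Popescu's.

\begin{corollary}
Let $\bD$ be a regular domain, or a subvariety of one, and let $\Phi_m(X)$ be
the finite row $[a_\alpha^{1/2}X_\alpha]_{1\leq|\alpha|\leq m}$. Then
$$
\delta(A,B)=\sup_m\,\ln\max\big\{\|C_{\Phi_m(A)}C_{\Phi_m(B)}^{-1}\|,\,
\|C_{\Phi_m(B)}C_{\Phi_m(A)}^{-1}\|\big\},\qquad A,B\in\bD(\cH).
$$
\end{corollary}

\begin{proof}
We have $A\sim_cB$ if and only if $\Phi(A)\sim_c\Phi(B)$ in the ball of infinite
rows. A polynomial involves finitely many variables, so this holds if and only
if $\Phi_m(A)\sim_c\Phi_m(B)$ for every $m$. Now use formula (1) of the
Introduction.
\end{proof}

We will need a known criterion for single contractions $A,B\in B(\cH)$ (see
\cite[Section 2]{Po2}). With $K(z,A):=\re[(I+zA)(I-zA)^{-1}]$,
\begin{equation}\label{kernel}
A\prec_cB\quad\text{if and only if}\quad K(z,A)\leq c^2K(z,B)\ \text{ for all }
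z\in\DD .
\end{equation}
For example, if $B=\left[\begin{smallmatrix}0&0\\t&0\end{smallmatrix}\right]$
with $0<t<1$, then $K(z,B)$ has eigenvalues $1\pm t|z|$, and
$e^{2\delta(0,B)}=(1-t)^{-1}$. Thus the inequality in Theorem \ref{main}(iii)
can be strict, so $Q$ cannot be dropped from the formula. Letting $t\to0$ shows
that the constant $2$ in \eqref{tanh} is optimal.

\section{Metric topologies on Harnack parts of $\bD(\cH)^-$}

In this section, we prove completeness and compare the $\delta$-topology with
the norm topology. For Phillips balls the comparison is exact.

Let $G_b$ be the $b$-weight \eqref{G} with $Y=\frac{2b^2}{b^2-1}I$, which
corresponds to $Q=0$. Its entries are scalars. By Lemmas \ref{weight} and
\ref{mobius}, applied with $\cH=\CC$, strict contractions $S,T$ between any two
Hilbert spaces satisfy
\begin{equation}\label{scalar}
\|[S,T]_{G_b}\|\leq1\quad\text{and}\quad\|[T,S]_{G_b}\|\leq1
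\qquad\text{if }\ \ln b>\beta(S,T).
\end{equation}
Also, $[U,U]_{G_b}=U\oplus U$ for every operator $U$.

Let $\Delta$ be a Harnack part. By \eqref{defect}, the space
$\cL:=\ker D_{\Phi(A)}$ and the isometry $U:=\Phi(A)|_\cL$ do not depend on
$A\in\Delta$. Thus
\begin{equation}\label{split}
\Phi(A)=U\oplus S_A:\ \cL\oplus\cL^\perp\to U\cL\oplus(U\cL)^\perp,
\qquad A\in\Delta .
\end{equation}
The operator $D_{\Phi(A)}$ has closed range if and only if $\|S_A\|<1$. By
\eqref{defect} again, this holds for all $A\in\Delta$ or for none. In the first
case we say that $\Delta$ has {\it closed defect}. Examples are $\bD(\cH)$ and,
when $\cH\otimes\cE_1$ is finite dimensional, all Harnack parts.

\begin{theorem}\label{topology}
Let $\Delta$ be any Harnack part of $\bD(\cH)^-$.
\begin{enumerate}
\item[(i)] The metric $\delta$ is complete on $\Delta$, and its topology is
stronger than the norm topology.
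\item[(ii)] If $\Delta$ has closed defect, then the $\delta$-topology is that of
the metric $\|\Phi(A)-\Phi(B)\|$. It is therefore the norm topology whenever
$\Phi$ is norm continuous on $\Delta$, in particular when $\Phi$ is a finite
matrix or $\Phi(X)=X$.
\item[(iii)] If $\cV(\cH)$ is a linear space and $A\in\Delta$ is an interior
point of $\bD(\cH)^-$ in $\cV(\cH)$, then $A$ has the same neighborhoods in the
$\delta$-topology and in the norm topology.
\end{enumerate}
\end{theorem}

\begin{proof}
The second assertion of (i) is contained in \eqref{tanh}. By the same
inequality, a $\delta$-Cauchy sequence $\{A^{(k)}\}$ converges in norm to some
$A\in\bD(\cH)^-$. Given $c>1$, we have $A^{(k)}\sim_cA^{(j)}$ for all large
$k,j$. Polynomials are norm continuous, so letting $j\to\infty$ in the Harnack
inequalities gives $A^{(k)}\sim_cA$. Hence $A\in\Delta$ and
$\delta(A^{(k)},A)\to0$.

To prove (ii), use \eqref{split}. If $\cL^\perp$ or $(U\cL)^\perp$ is zero, then
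$\Phi$ is constant on $\Delta$, and $\Delta$ is a single point by Theorem
\ref{main}(i). Otherwise, \eqref{scalar} and Theorem \ref{char}(iii) give
\begin{equation}\label{upper}
\delta(A,B)\leq\beta(S_A,S_B).
\end{equation}
The right side tends to $0$ as $\Phi(B)\to\Phi(A)$. Together with \eqref{tanh},
this proves (ii).

For (iii), suppose that $\bD(\cH)^-$ contains the ball of radius $\rho$ about
$A$ in $\cV(\cH)$, and let $0<\|B-A\|<\rho$. If $\re p\geq0$, then
$$
z\mapsto\Big\langle\re p\Big(A+\frac{z\rho}{\|B-A\|}(B-A)\Big)h,h\Big\rangle
$$
is a nonnegative harmonic function on $\DD$. The classical Harnack inequality
gives $\delta(A,B)\leq\tanh^{-1}(\|B-A\|/\rho)$. Now use (i).
\end{proof}

The next theorem applies, in particular, to all parts of $[B(\cH)^n]_1^-$. For
single contractions, the part of a partial isometry was described in \cite{BS}.

\begin{theorem}\label{criterion}
For a Harnack part $\Delta$ of a closed Phillips ball $\bP(\cH)^-$, the
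following statements are equivalent:
\begin{enumerate}
\item[(i)] the $\delta$-topology and the norm topology coincide on $\Delta$;
\item[(ii)] $\Delta$ has closed defect;
\item[(iii)] $\Delta$ contains a partial isometry.
\end{enumerate}
In this case, $\Delta=\{U\oplus S:\ \|S\|<1\}$ in the decomposition
\eqref{split}. Otherwise, each $A\in\Delta$ is the norm limit of points
$A_k\in\Delta$ with $\delta(A,A_k)\to\frac12\ln2$.
\end{theorem}

\begin{proof}
Assume (ii). Theorem \ref{topology} gives (i). The argument for \eqref{upper}
shows that all the operators $U\oplus S$ with $\|S\|<1$ are Harnack equivalent.
This gives the description of $\Delta$, and $U\oplus0\in\Delta$ is a partial
isometry. Conversely, (iii) implies (ii) because the defect operator of a
partial isometry is a projection.

Suppose that (ii) fails, and let $A=W|A|$ be the polar decomposition of
$A\in\Delta$. For each $k$, the spectral projection $P_k$ of $|A|$ for the
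interval $[1-\frac1k,1)$ is nonzero. Let $\varphi_k(t):=t^2$ on this interval
and $\varphi_k(t):=t$ elsewhere on $[0,1]$, and put $A_k:=W\varphi_k(|A|)$. Then
$\|A-A_k\|\leq1/k$. For $0\leq t<1$,
$$
e^{2\beta(t,t^2)}=\frac{(1+t)^2}{1+t^2}\leq2 .
$$
So, if $b>\sqrt2$, the $2\times2$ matrices $[t,\varphi_k(t)]_{G_b}$ are
contractions for all $t\in[0,1]$, by \eqref{scalar}. By the spectral theorem,
$$
[A,A_k]_{G_b}=(W\oplus W)\,[\,|A|,\varphi_k(|A|)\,]_{G_b}
$$
is a contraction, and likewise $[A_k,A]_{G_b}$. Thus $A_k\in\Delta$ and
$\delta(A,A_k)\leq\frac12\ln2$. On the range of $P_k$, the operator $D_A$ is
injective and $D_{A_k}^2=(I+|A|^2)D_A^2$. Hence \eqref{defect} gives
$e^{2\delta(A,A_k)}\geq1+(1-\frac1k)^2$. This proves the last assertion and
shows that (i) fails.
\end{proof}

On tuples of joint spectral radius less than $1$, the kernel metric $d_H$ of
\cite{Po1} induces the norm topology \cite{Po3}. So Theorem \ref{criterion} also
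determines exactly when the two topologies compared in
\cite[Theorem 3.6(ii)]{Po1} are equal.

\section{Schwarz-Pick lemma with respect to the hyperbolic metric on $\bD(\cH)$}

Although $\delta$ is defined by polynomials, the similarity condition of Theorem
\ref{char} allows us to treat all free functions. No power series or
approximation is needed.

\begin{theorem}\label{SP}
Let $\bD$ and $\bD'$ be bounded noncommutative domains, with metrics $\delta$
and $\delta'$. Let $F$ be a free function on $\bD$ such that
$F(X)\in\bD'(\cH\otimes\cG)^-$ for all $\cH$ and all $X\in\bD(\cH)$. If
$A,B\in\bD(\cH)$, then $F(A)\sim F(B)$ and
$$
\delta'(F(A),F(B))\leq\delta(A,B).
$$
If $F$ is a free function from $\bD^-$ to $\bD'^-$, the same holds for all
Harnack equivalent $A,B\in\bD(\cH)^-$.
\end{theorem}

\begin{proof}
Let $A\prec_cB$ and $b>c$. Choose $G$ by Theorem \ref{char}(v), or (iii) in the
closed case. Then $G\otimes I_\cG$ is a $b$-weight for $\cH\otimes\cG$, and
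$$
[F(A),F(B)]_{G\otimes I_\cG}=F([A,B]_G)
$$
belongs to $\bD'^-$. Theorem \ref{char}, applied to $\bD'$, gives
$F(A)\prec_cF(B)$. Interchanging $A$ and $B$ completes the proof.
\end{proof}

\begin{corollary}
Let $F$ be a free function on $\bD$ with $F(X)\in B(\cH\otimes\cG)$ and
$\re F(X)\geq0$ for all $X$. Then
$$
\re F(A)\leq e^{2\delta(A,B)}\re F(B),\qquad A,B\in\bD(\cH).
$$
\end{corollary}

\begin{proof}
For $\ln b>\delta(A,B)$ and $G$ as in Theorem \ref{char}(v), relation
\eqref{compress} gives $b^2\re F(B)-\re F(A)=V_G^*\re F([A,B]_G)V_G\geq0$.
\end{proof}

Consequently, the metric on $\bD(\cH)$ stays the same if the test polynomials
are replaced by all free functions with positive real part.

\section{A disconnected Harnack part of $[B(\cH)^n]_1^-$}

The parts in Theorem \ref{criterion} which contain a partial isometry are convex
and $\delta$-connected. In this section, we show that both properties can fail
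for other parts. We begin with single contractions.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For $a,s\in\CC^3$, write
$a\cdot\sigma:=\sum a_j\sigma_j$ and $a\cdot s:=\sum a_js_j$. We will use the
identities
$$
(a\cdot\sigma)^2=(a\cdot a)I,\qquad
\tr[(a\cdot\sigma)(s\cdot\sigma)]=2a\cdot s,\qquad
\det(s_0I+s\cdot\sigma)=s_0^2-s\cdot s .
$$
Let $e:=(0,0,1)$ and, for $w\in\CC$, put
$$
\nu(w):=\big(\sin w\cos(\sqrt2\,w),\ \sin w\sin(\sqrt2\,w),\ \cos w\big),\qquad
g(w):=(\nu(w)-e)\cdot\sigma .
$$
Then $\nu(w)\cdot\nu(w)=1$, and $g$ vanishes at the integer multiples of $2\pi$.
By Kronecker's theorem, $\nu([1,\infty))$ is dense in the unit sphere of
$\RR^3$. Let $C_0\geq1$ be a Lipschitz constant for $g$ on the strip
$|\im w|\leq1$. For $k\geq1$ and $z\in\DD$, define
$$
\epsilon_k:=4^{-k^2},\qquad \ell(z):=\frac1{\pi C_0}\log\frac{1+z}{1-z},\qquad
g_k(z):=g(\epsilon_k\ell(z)).
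$$
Since $|\im\ell|\leq1/(2C_0)$, the matrix $g_k(z)$ is within $\epsilon_k/2$ of
the self-adjoint matrix $g(\epsilon_k\re\ell(z))$. Therefore
\begin{equation}\label{gk}
\|\im g_k\|\leq\frac{\epsilon_k}2,\qquad \|g_k+\sigma_3\|\leq\frac98,\qquad
\|g_k\|\leq\min\Big\{\frac{17}8,\ C_0\epsilon_k|\ell|\Big\},
\end{equation}
and $(g_k+\sigma_3)^2=I$.

On $\cD:=\bigoplus_{k\geq1}\CC^2$, define
$$
\Lambda:=\bigoplus_k\epsilon_kI,\qquad F(z):=\bigoplus_k i\epsilon_k^{-1}g_k(z).
$$
By \eqref{gk}, $F$ is analytic on $\DD$, $F(0)=0$, $\|F(z)\|\leq C_0|\ell(z)|$,
and $0\leq\re(I+2F)\leq2I$. By the Herglotz representation and Naimark's
dilation theorem, there is a unitary $U$ on a separable Hilbert space
$\cH\supset\cD$ such that $I+2F(z)=P(I+zU)(I-zU)^{-1}|_\cD$, where $P$ is the
projection onto $\cD$. With $R(z):=(I-zU)^{-1}$, this gives
\begin{equation}\label{herglotz}
F(z)=zPR(z)U|_\cD,\qquad (1-|z|^2)\|R(z)Uy\|^2\leq2\|y\|^2\quad(y\in\cD).
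\end{equation}

We write $\asymp$ for a two-sided inequality whose constants do not depend on
$z$ or on the vectors involved. For $T\in B(\cD)$, set
$$
X_T:=I_\cD+T\Lambda,\qquad A_T:=U(X_T\oplus I_{\cH\ominus\cD}),\qquad
\Theta_T(z):=I_\cD-\Lambda F(z)T .
$$
Call $T$ {\it admissible} if $I-X_T^*X_T\asymp\Lambda^2$. Then $A_T$ is a
contraction and $\|D_{A_T}x\|\asymp\|\Lambda Px\|$.

\begin{lemma}\label{model}
Let $T$ be admissible. Then $I-F(z)T\Lambda$ is invertible for $z\in\DD$. For
$h\in\cH$, the vector $\eta:=(I-F(z)T\Lambda)^{-1}PR(z)h$ satisfies
$\Theta_T(z)\Lambda\eta=\Lambda PR(z)h$ and
\begin{equation}\label{asymp}
\ip{K(z,A_T)h}h\asymp(1-|z|^2)\|R(z)h\|^2+|z|^2\|\Lambda\eta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $R(z)(I-zA_T)=I-zR(z)UT\Lambda P$ is invertible. Hence so is
$I_\cD-zPR(z)UT\Lambda=I_\cD-F(z)T\Lambda$. The vector $x:=(I-zA_T)^{-1}h$
satisfies
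$$
x=R(z)h+zR(z)UT\Lambda Px .
$$
Applying $P$ shows that $Px=\eta$, and applying $\Lambda P$ gives the identity
for $\Theta_T$. Next,
$$
\ip{K(z,A_T)h}h=(1-|z|^2)\|x\|^2+|z|^2\|D_{A_T}x\|^2
\asymp(1-|z|^2)\|x\|^2+|z|^2\|\Lambda\eta\|^2 .
$$
By \eqref{herglotz},
$(1-|z|^2)\|x-R(z)h\|^2\leq2\|T\|^2|z|^2\|\Lambda\eta\|^2$. So $x$ can be
replaced by $R(z)h$, which proves \eqref{asymp}.
\end{proof}

\begin{theorem}\label{disconnected}
Let $\cH$ be a separable infinite dimensional Hilbert space. Every closed
Phillips ball $\bP(\cH)^-$, and in particular $[B(\cH)^n]_1^-$ for every
$n\geq1$, has a Harnack part which is not convex and is not connected in the
$\delta$-topology.
\end{theorem}

\begin{proof}
We first treat the unit ball of $B(\cH)$, with $\cH$ as above. Put
$$
T_0:=-\Lambda,\qquad T_1:=\bigoplus_k(i\sigma_3-\epsilon_kI).
$$
The corresponding operators $I-X_T^*X_T$ are $\Lambda^2(2I-\Lambda^2)$ and
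$\Lambda^2(I-\Lambda^2)$, so $T_0$ and $T_1$ are admissible. The diagonal blocks
of $\Theta_{T_0}$ and $\Theta_{T_1}$ are
$$
I+i\epsilon_kg_k\qquad\text{and}\qquad(g_k+\sigma_3)\sigma_3+i\epsilon_kg_k .
$$
By \eqref{gk}, $\|\epsilon_kg_k\|\leq\frac{17}{32}$, and the inverse
$\sigma_3(g_k+\sigma_3)$ of $(g_k+\sigma_3)\sigma_3$ has norm at most $\frac98$.
As $\frac98\cdot\frac{17}{32}<1$, both $\Theta_{T_j}(z)$ are bounded and
boundedly invertible, uniformly in $z$. Lemma \ref{model} gives
\begin{equation}\label{base}
\ip{K(z,A_{T_j})h}h\asymp(1-|z|^2)\|R(z)h\|^2+|z|^2\|\Lambda PR(z)h\|^2,
\qquad j=0,1.
\end{equation}
By \eqref{kernel}, $A:=A_{T_0}$ and $A_{T_1}$ lie in the same Harnack part
$\Delta$.

Next we define a continuous function on $\Delta$. Let $B\in\Delta$. By
\eqref{defect}, $\|D_Bx\|\asymp\|\Lambda Px\|$, and $\|(B-A)x\|$ is bounded by a
multiple of $\|\Lambda Px\|$. So the contraction $U^*B$ is the identity on
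$\cH\ominus\cD$, and hence has the form $X\oplus I$. Moreover $\|(X-I)y\|$ is
bounded by a multiple of $\|\Lambda y\|$. Since $\Lambda$ has dense range,
$B=A_T$ for a unique $T=T(B)\in B(\cD)$, and $T$ is admissible. If
$B'\in\Delta$, then \eqref{defect} also gives
$$
\|(T(B')-T(B))\Lambda y\|=\|(B'-B)y\|\leq(e^{2\delta(B,B')}-1)^{1/2}\|D_By\|,
\qquad y\in\cD .
$$
Thus $B\mapsto T(B)$ is continuous from $(\Delta,\delta)$ to $B(\cD)$ with the
norm topology.

Let $T_{kk}$ be the $k$th diagonal block of $T=T(B)$. Compressing
$$
I-X_T^*X_T=-T\Lambda-\Lambda T^*-\Lambda T^*T\Lambda
$$
to this block shows that $\re T_{kk}=O(\epsilon_k)$. Fix a free ultrafilter
$\cU$ on $\NN$. Then $S(B):=-i\lim_\cU T_{kk}$ is a self-adjoint $2\times2$
matrix, and
$$
\chi(B):=\tfrac12\tr(\sigma_3S(B))
$$
is a real $\delta$-continuous function on $\Delta$ with $\chi(A)=0$ and
$\chi(A_{T_1})=1$. We claim that $\chi$ omits the value $\frac12$. It will
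follow that $\Delta$ is disconnected, and that the midpoint
$A_{(T_0+T_1)/2}$ of $A$ and $A_{T_1}$ is not in $\Delta$.

Suppose that $B=A_T\in\Delta$ and $\chi(B)=\frac12$. Write
$S:=S(B)=s_0I+s\cdot\sigma$ with real coefficients, so that $s_3=\frac12$, and
let $d:=\det S=s_0^2-|s|^2$. For a unit vector $a\in\RR^3$, put
$H_a:=(a-e)\cdot\sigma$. Then
$$
\det(I+H_aS)=1+2(a-e)\cdot s-2(1-a_3)d=2\,[\,a\cdot(s+de)-d\,].
$$
Since $|s+de|^2=s_0^2+d^2\geq d^2$, this vanishes for some unit vector $a$. Fix
such an $a$ and a unit vector $\xi\in\CC^2$ with $(I+H_aS)\xi=0$.

Choose $t_k\in[1,k]$ with $\nu(t_k)\to a$. For $k\geq2$, choose $z_k\in(0,1)$
such that $\ell(z_k)$ is an integer multiple of $2\pi/\epsilon_{k-1}$ and
$$
0\leq\epsilon_k\ell(z_k)-t_k\leq2\pi\epsilon_k/\epsilon_{k-1}.
$$
For $j<k$, the ratio $\epsilon_j/\epsilon_{k-1}$ is an integer, so
$g_j(z_k)=0$. By \eqref{gk},
$$
\sup_{j>k}\|g_j(z_k)\|\leq C_0(k+2\pi)\epsilon_{k+1}/\epsilon_k\to0 .
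$$
Also $g_k(z_k)\to H_a$. Let $\xi_k\in\cD$ be the vector $\xi$ placed in the
$k$th block. Since $\Lambda F=i\bigoplus_jg_j$, these three facts give
\begin{equation}\label{small}
\lim_\cU\|\Theta_T(z_k)\xi_k\|=\lim_\cU\|(I-iH_aT_{kk})\xi\|
=\|(I+H_aS)\xi\|=0 .
\end{equation}
Put
$$
y_k:=(I-F(z_k)T\Lambda)\epsilon_k^{-1}\xi_k
=\epsilon_k^{-1}\xi_k-F(z_k)T\xi_k,\qquad h_k:=(I-z_kU)y_k .
$$
Then $R(z_k)h_k=y_k\in\cD$ and $\Lambda y_k=\Theta_T(z_k)\xi_k$. Since
$\ell(z_k)\geq\epsilon_k^{-1}$, we have
$\|y_k\|\leq(1+C_0\|T\|)\ell(z_k)$, while
$1-z_k^2\leq4e^{-\pi C_0\ell(z_k)}$. Hence $(1-z_k^2)\|y_k\|^2\to0$. By
\eqref{base} and \eqref{small},
$$
\lim_\cU\ip{K(z_k,A)h_k}{h_k}=0 .
$$
On the other hand, for $z=z_k$ and $h=h_k$, the vector $\eta$ of Lemma
\ref{model} is $\epsilon_k^{-1}\xi_k$, so $\|\Lambda\eta\|=1$. As $z_k\to1$,
relation \eqref{asymp} shows that $\ip{K(z_k,B)h_k}{h_k}$ is bounded away from
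$0$. By \eqref{kernel}, this contradicts $B\sim A$. The claim is proved.

For a general Phillips ball, fix one matrix position. Let $\iota(B)$ be the
matrix with $B$ in that position and zeros elsewhere, and let $\pi(X)$ be the
entry of $X$ in that position. These are linear free functions between the
closed balls, and $\pi\circ\iota$ is the identity. By Theorem \ref{SP}, $\pi$
maps the Harnack part of $\iota(A)$ continuously onto $\Delta$. That part is
therefore neither connected nor convex.
\end{proof}

\end{document}
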